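\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{Rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of non-uniqueness for the nonlinear dynamical Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao and Qu showed that the nonlinear dynamical Lam\'e system on $\T^d$ has infinitely many $C^{1,\alpha}$ weak solutions with the same small data, for $\alpha<\frac1{60}$ if $d=3$ and for $\alpha<\frac1{30}$ if $d=2$. We give a short, self-contained proof, which works for $\alpha<\frac1{22}$ in both dimensions and allows the data to be zero. The displacement is written as the divergence of a symmetric matrix. Each step adds to this matrix one explicit wave travelling at the constant speed $\sqrt{\lambda+2\mu}$, and the new error is estimated by one algebraic identity and the chain rule.
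\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T>0$, $d\in\{2,3\}$ and $\T=\R/2\pi\Z$. We study the Cauchy problem
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\pa_{tt}u-\mu\Delta u-(\lambda+\mu)\nabla\Div u+\Div Q(\nabla u)=0&&\text{in }(0,T)\times\T^d,\\
&u(0,\cdot)=u_0,\qquad \pa_tu(0,\cdot)=u_1&&\text{on }\T^d,
\end{aligned}
\right.
\end{equation}
for a displacement $u$ with values in $\R^d$. The Lam\'e constants satisfy $\mu>0$ and $\lambda+\mu>0$, and
\[
Q(F)=|F|^2\Id-F^\top F,\qquad |F|^2=\tr(FF^\top).
\]
Our conventions are $(\nabla u)_{ij}=\pa_ju_i$, $(\Div A)_i=\sum_j\pa_jA_{ij}$ and $(p\otimes\xi)_{ij}=p_i\xi_j$.

\begin{df}[Weak solution]\label{def:weak}
A map $u\in C^1([0,T]\times\T^d;\R^d)$ with $u(0,\cdot)=u_0$ and $\pa_tu(0,\cdot)=u_1$ is a weak solution of \eqref{system} if, for all $\eta\in C_c^\infty([0,T)\times\T^d;\R^d)$,
\begin{equation}\label{weak}
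\int_0^T\!\!\int_{\T^d}\big(-\pa_tu\cdot\pa_t\eta+\mu\nabla u:\nabla\eta+(\lambda+\mu)\Div u\Div\eta-Q(\nabla u):\nabla\eta\big)\rd x\rd t=\int_{\T^d}u_1\cdot\eta(0,\cdot)\rd x.
\end{equation}
\end{df}

\begin{Rmk}
The identity \eqref{weak} is that of \cite[Definition 1.1]{MQa}. That definition also lists the conditions $u\in C_tH^2_x\cap C^1_tH^1_x$ and $\pa_{tt}u\in L^2_{t,x}$. These are not verified in \cite{MQa}, and the estimates there do not yield them, since the bounds on the second derivatives of the successive corrections tend to infinity. The argument of \cite{MQa} concerns $C^{1,\alpha}$ maps satisfying \eqref{weak}, and we read its theorems in this sense. We do not claim $H^2$ regularity either. Our solutions do lie in the class $u\in C_tH^1_x\cap C^1_tL^2_x$, $\pa_{tt}u\in L^2_tH^{-1}_x$, which the same authors adopt in \cite{MQb}.
\end{Rmk}

System \eqref{system} is a quasilinear wave system with two speeds whose nonlinearity has a null structure. For small, smooth and localized data on $\R^3$, null conditions lead to global classical solutions. This is due to Christodoulou \cite{Chr86} and Klainerman \cite{Kla86} for wave equations, and to Sideris \cite{Sid96} for elastic waves.

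Rough solutions can behave very differently. The method of convex integration originates in the work of Nash \cite{Nas54} and Kuiper \cite{Kui55} on isometric embeddings. De Lellis--Sz\'ekelyhidi \cite{DS09,DS13} brought it to the Euler equations, where it led to Isett's proof of Onsager's conjecture \cite{Ise18}. Chen--Vasseur--Yu \cite{CVY24} used it to obtain non-unique continuous solutions of certain hyperbolic systems in one dimension.

The closest work to ours is that of Mao--Qu \cite[Theorems 1.3 and 1.4]{MQa}. They constructed infinitely many weak solutions of \eqref{system} with common small data, in $C^{1,\alpha}([0,T]\times\T^3)$ for $\alpha<\frac1{60}$ and in $C^{1,\alpha}([0,T]\times\T^2)$ for $\alpha<\frac1{30}$. We know of no other proof of these results. Nonzero solutions with zero data were found by Mao--Qu \cite{MQb} for two-dimensional elastodynamics, in the class $C^1$, and by Qu--Zhang \cite{QZ26} for a semilinear wave equation, below $C^1$.

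\subsection{Main results}
The following theorem contains both theorems of \cite{MQa}. H\"older norms are taken in time and space jointly; see Appendix \ref{app}.

\begin{thm}\label{thm1}
Let $\mu>0$, $\lambda+\mu>0$, $d\in\{2,3\}$, $T>0$, $0<\alpha<\frac1{22}$ and $\varepsilon>0$. There are initial data for which \eqref{system} has infinitely many distinct weak solutions $u\in C^{1,\alpha}([0,T]\times\T^d)$, all of norm at most $\varepsilon$. The data may be chosen to be zero, and they may also be chosen to be nonzero.
\end{thm}

We deduce it, by translation in time, from the existence of a single solution.

\begin{thm}\label{thm2}
For $\lambda,\mu,d,\alpha,\varepsilon$ as above, the equation in \eqref{system} has a distributional solution $v\in C^{1,\alpha}(\R\times\T^d;\R^d)$ such that
\[
\|v\|_{1+\alpha}\leqslant\varepsilon,\qquad v(0,\cdot)\not\equiv0,\qquad v(t,\cdot)\equiv0\quad\text{for }|t|\geqslant\varepsilon.
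\]
\end{thm}

The underlying mechanism is the one found in \cite{MQa}. Because the two speeds differ, a longitudinal wave in a direction $\xi$ can be adapted to the background by a small transverse component, and its self-interaction produces the stress $\Id-\xi\otimes\xi$. As in \cite{MQa}, which follows Luo--Xin \cite{LX} on this point, we use one direction at a time. The remark that the case $d=2$ implies the case $d=3$ is also made in \cite{MQa}. Three changes make the proof short.

First, the speed of the adapted wave is exactly $\sqrt{\lambda+2\mu}$, whatever the background gradient $F$, and its polarization is parallel to $((\lambda+\mu)\Id-F^\top)^{-1}\xi$. (The speed correction $c_A$ of \cite[Lemma 3.4]{MQa} vanishes for the coefficients that come from \eqref{system}.) One linear phase therefore serves on all of space-time. We need no partitions of unity, no frozen coefficients, and no Newton iteration for the polarization.

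Second, we iterate on a symmetric matrix $W$ with $u=\Div W$. The error is then an explicit matrix built from second derivatives of $W$, and $\pa_{tt}W$ absorbs the oscillating part of the stress pointwise. We need no inverse divergence, Schauder estimates or stationary phase.

Third, each step removes one coordinate of the error in a fixed basis, in cyclic order. There is a single induction, and the geometric lemma reduces to the choice of a basis. Since the solution has compact support in time, no bifurcation argument is needed.

Several devices are borrowed. Our wave, with its two harmonics, is modelled on the corrugation of Lewicka--Pakzad \cite{LP17} for the Monge--Amp\`ere equation. Mollifying at each step, so that only finitely many derivatives must be controlled, follows Conti--De Lellis--Sz\'ekelyhidi \cite{CDS12}. Potentials for plane waves appear in \cite{DS09}. Isett--Vicol \cite{IV15} remove one component of the error per iteration, in alternation, for active scalar equations. Compact support in time is obtained by cutting off the amplitudes, as in Isett \cite{Ise17}; see also \cite{MQb}. We have not tried to optimize the exponent $\frac1{22}$.

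\subsection{Organization of the paper}
Section \ref{sec:outline} sets up the iteration and states the inductive proposition. The starting potential and the perturbation are built in Section \ref{sec:construction}, and the new error is estimated in Section \ref{sec:error}. Section \ref{sec:proof} closes the induction and proves the theorems. Appendix \ref{app} defines the norms and records two elementary inequalities.

\section{Outline of the induction scheme}\label{sec:outline}

Put
\[
\kappa=\lambda+\mu>0,\qquad c=\sqrt{\lambda+2\mu},\qquad S(F)=\mu(F+F^\top)+\lambda(\tr F)\Id-Q(F).
\]
The matrix $S(F)$ is symmetric, $S(0)=0$, and the equation in \eqref{system} reads
\begin{equation}\label{divform}
\pa_{tt}u=\Div S(\nabla u).
\end{equation}
We take $d=2$ until the end of the proof of Theorem \ref{thm2}. All functions are defined on $\R\times\T^2$, and $\|\cdot\|_N$ is the $C^N$ norm in $(t,x)$. We write $A\lesssim B$ for $A\leqslant CB$, and $O(B)$ for a function bounded by $CB$, where $C$ depends only on $\lambda$ and $\mu$. Let $\bP f=f-(2\pi)^{-2}\int_{\T^2}f\rd x$ denote $f$ minus its spatial mean.

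\begin{df}
A potential is a smooth map $W$ from $\R\times\T^2$ to the symmetric $2\times2$ matrices. We write $DW=\nabla\Div W$. The Reynolds error of $W$ is the symmetric matrix field
\begin{equation}\label{defR}
R=\bP\big(\pa_{tt}W-S(DW)\big).
\end{equation}
\end{df}

Functions of $t$ alone have zero divergence, so $u=\Div W$ satisfies
\begin{equation}\label{approx}
\pa_{tt}u-\Div S(\nabla u)=\Div R.
\end{equation}
We shall construct potentials $W_q$ that converge in $C^{2,\alpha}$ and whose errors $R_q$ tend to zero.

Fix the unit vectors
\[
\xi_0=(1,0),\qquad\xi_1=(0,1),\qquad\xi_2=(\tfrac35,\tfrac45),
\]
and let $\Pi_j=\Id-\xi_j\otimes\xi_j$. The matrices $\Pi_0,\Pi_1$ span the diagonal matrices and $\Pi_2$ is not diagonal. Hence there are linear functionals $\Gamma_j$ such that every symmetric matrix $A$ is uniquely written as
\[
A=\Gamma_0(A)\Pi_0+\Gamma_1(A)\Pi_1+\Gamma_2(A)\Pi_2.
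\]
The indices of $\xi_j$, $\Pi_j$ and $\Gamma_j$ are read modulo $3$.

Given $0<\varepsilon\leqslant\kappa/4$ and a small number $h_0\in(0,1)$, define the parameters
\begin{equation}\label{param}
h_{q+1}=h_q^{4/3},\qquad\Lambda_q=5\lceil h_q^{-22}\rceil,\qquad\varepsilon_q=\varepsilon-h_q^{1/2}.
\end{equation}
Here $h_q$ is the amplitude of the $q$th wave and $\Lambda_q$ is its frequency. Note that $\Lambda_q\xi_q\in\Z^2$. The inductive assumptions are
\begin{gather}
\|W_q\|_2\leqslant\varepsilon_q,\qquad\|W_q\|_3\leqslant h_q^{-16},\qquad W_q(t,\cdot)\equiv0\quad\text{for }|t|\geqslant\varepsilon_q,\label{indW}\\
\|\Gamma_{q+i}(R_q)\|_0\leqslant\Big(1-\frac i3\Big)h_{q+i}^2,\qquad i=0,1,2.\label{indR}
\end{gather}
Step $q$ removes the coordinate $\Gamma_q(R_q)$. The factor $1-\frac i3$ leaves room for the errors that the other two coordinates receive before their turn comes.

\begin{pp}[Inductive proposition]\label{prop:ind}
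There is $h^*=h^*(\lambda,\mu)\in(0,1)$ such that the following holds whenever $h_0\leqslant h^*$ and $q\geqslant0$. If a potential $W_q$ satisfies \eqref{indW}--\eqref{indR}, then there is a potential $V_q$ with
\begin{equation}\label{increment}
\|V_q\|_1\lesssim h_q^{23},\qquad\|V_q\|_2\lesssim h_q,\qquad\|V_q\|_3\lesssim h_q^{-21},
\end{equation}
such that $W_{q+1}=W_q+V_q$ satisfies \eqref{indW}--\eqref{indR} with $q+1$ in place of $q$.
\end{pp}

\section{Construction of the starting potential and the perturbation}\label{sec:construction}

\subsection{Construction of the starting potential}\label{sec:start}
Fix $\psi\in C_c^\infty((-\frac\varepsilon2,\frac\varepsilon2))$ with $\psi(0)=1$, and set
\[
W_0=h_0^4\,\psi(t)\sin x_1\,\Id.
\]
Then $\|W_0\|_3+\|R_0\|_0\leqslant C(\lambda,\mu,\psi)h_0^4$. Since $h_2^2=h_0^{32/9}$ and $\frac{32}9<4$, the assumptions \eqref{indW}--\eqref{indR} hold for $q=0$ once $h_0$ is small enough. We also record that
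\begin{equation}\label{start}
\Div W_0(0,0)=(h_0^4,0).
\end{equation}

\subsection{Definition of the building block}
The next lemma contains all the algebra of the proof. A prime denotes $\pa_\tau$.

\begin{lm}\label{lem:block}
Let $\xi$ be a unit vector and $\Pi=\Id-\xi\otimes\xi$. For matrices $F$ with $|F|<\kappa$ and for $a,\tau\in\R$, define
\begin{gather}
p(F)=\frac{(\kappa\Id-F^\top)^{-1}\xi}{|(\kappa\Id-F^\top)^{-1}\xi|},\qquad
B(F)=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}S\big(F+s\,p(F)\otimes\xi\big),\notag\\
\Phi(a,F,\tau)=\frac1{c^2}\Big(-\sqrt2\,a\,B(F)\cos\tau+\frac{a^2}4\,\Pi\cos2\tau\Big).\label{defPhi}
\end{gather}
Then $\Phi$ is smooth, takes symmetric values, and satisfies
\begin{equation}\label{identity}
c^2\Phi''-S\big(F+(\Phi''\xi)\otimes\xi\big)+S(F)=a^2\Pi.
\end{equation}
\end{lm}

\begin{proof}
The matrix $\kappa\Id-F^\top$ is invertible because $|F|<\kappa$, so $p$, $B$ and $\Phi$ are smooth. The matrix $B$ is symmetric because $S$ takes symmetric values. Since $|p|=|\xi|=1$, we have $Q(p\otimes\xi)=\Pi$. Expanding the quadratic polynomial $S$ gives
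\begin{gather}
S(F+s\,p\otimes\xi)=S(F)+sB-s^2\Pi,\label{expand}\\
B=\mu(p\otimes\xi+\xi\otimes p)+\lambda(p\cdot\xi)\Id-2(\xi\cdot F^\top p)\Id+(F^\top p)\otimes\xi+\xi\otimes(F^\top p).\notag
\end{gather}
Apply $B$ to $\xi$, and use $(p\cdot\xi)\xi=p-\Pi p$ and $\mu+\kappa=c^2$:
\[
B\xi=\mu p+\kappa(p\cdot\xi)\xi+\Pi F^\top p=c^2p-\Pi(\kappa\Id-F^\top)p=c^2p.
\]
The last equality holds because $(\kappa\Id-F^\top)p$ is parallel to $\xi$.

Now take $s=\sqrt2\,a\cos\tau$, so that $a^2\cos2\tau=s^2-a^2$. Differentiating \eqref{defPhi} twice, we get
\[
c^2\Phi''=sB-s^2\Pi+a^2\Pi.
\]
As $B\xi=c^2p$ and $\Pi\xi=0$, this gives $\Phi''\xi=sp$. Identity \eqref{identity} now follows from \eqref{expand}.
\end{proof}

\subsection{Cutoff and mollification}
In the rest of this section and in Section \ref{sec:error}, $W_q$ satisfies \eqref{indW}--\eqref{indR}. We abbreviate $h=h_q$, $\Lambda=\Lambda_q$, $\xi=\xi_q$, and let $\Phi$ be the building block for this direction. Only three directions occur, so all constants are independent of $q$.

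Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ for $|t|\leqslant\varepsilon_q$, $\chi=0$ for $|t|\geqslant\varepsilon_q+h$, and $|\pa_t\chi|\leqslant2/h$. Define
\[
a=\chi(t)\sqrt{2-h^{-2}\Gamma_q(R_q)},\qquad F=DW_q,\qquad Z=(a,F).
\]
By \eqref{indR}, the expression under the root lies in $[1,3]$. By \eqref{indW}, $R_q$ vanishes for $|t|\geqslant\varepsilon_q$, and therefore
\begin{equation}\label{asquare}
h^2a^2=2h^2\chi(t)^2-\Gamma_q(R_q).
\end{equation}
Moreover $|F|\leqslant2\|W_q\|_2\leqslant\kappa/2$. Thus $Z$ takes values in the compact convex set
\[
K=[0,2]\times\{F:|F|\leqslant\kappa/2\}.
\]
From \eqref{defR} and the bound on $F$ we get $\|R_q\|_1+\|F\|_1\lesssim\|W_q\|_3\leqslant h^{-16}$. Hence
\[
\|Z\|_1\lesssim h^{-18}\leqslant h^4\Lambda.
\]

Let $\bar Z=(\bar a,\bar F)$ be the mollification of $Z$ in $(t,x)$ at scale $\Lambda^{-1}$. It also takes values in $K$, and \eqref{moll} gives
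\begin{equation}\label{Zbar}
\|\bar Z-Z\|_0\lesssim h^4,\qquad\|\pa^\gamma\bar Z\|_0\lesssim h^4\Lambda^{|\gamma|}\quad\text{for }1\leqslant|\gamma|\leqslant3.
\end{equation}

\subsection{Definition of the perturbation}
Let $\theta=\xi\cdot x-ct$ and $\Phi_h(a,F,\tau)=\Phi(ha,F,\tau)$. The perturbation is
\begin{equation}\label{defV}
V_q=\Lambda^{-2}\,\Phi_h(\bar Z,\Lambda\theta).
\end{equation}
It is smooth and symmetric, and it is periodic in $x$ because $\Lambda\xi\in\Z^2$. For comparison with its second derivatives we introduce the matrix field
\[
H=\Phi_h''(Z,\Lambda\theta),
\]
in which $Z$ is not mollified.

\begin{pp}\label{prop:V}
The potential $V_q$ vanishes for $|t|\geqslant\varepsilon_q+2h$ and satisfies \eqref{increment}. Moreover, $H=O(h)$ and
\begin{equation}\label{leading}
\pa_{tt}V_q=c^2H+O(h^5),\qquad DV_q=(H\xi)\otimes\xi+O(h^5).
\end{equation}
\end{pp}

\begin{proof}
Since $\Lambda^{-1}\leqslant h$, we have $\bar a=0$ for $|t|\geqslant\varepsilon_q+2h$. As $\Phi(0,F,\tau)=0$, the first claim follows.

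By \eqref{defPhi}, $\Phi_h$ is $h$ times one fixed smooth function plus $h^2$ times another, both periodic in $\tau$. Hence
\begin{equation}\label{Phih}
\text{$\Phi_h$ and its derivatives in $(a,F,\tau)$ of order at most $3$ are $O(h)$ on $K\times\R$.}
\end{equation}
In particular $H=O(h)$. By \eqref{Zbar}, the derivatives of order $N\in\{1,2,3\}$ of the inner map $(\bar Z,\Lambda\theta)$ are $O(\Lambda^N)$. The chain rule gives $\|V_q\|_N\lesssim h\Lambda^{N-2}$, which is \eqref{increment}.

Let $\pa_m,\pa_n\in\{\pa_t,\pa_1,\pa_2\}$. Since $\theta$ is linear,
\begin{align*}
\pa_m\pa_nV_q={}&\Phi_h''\,\pa_m\theta\,\pa_n\theta+\Lambda^{-1}\pa_Z\Phi_h'\big[\pa_m\theta\,\pa_n\bar Z+\pa_n\theta\,\pa_m\bar Z\big]\\
&+\Lambda^{-2}\pa_Z^2\Phi_h\big[\pa_m\bar Z,\pa_n\bar Z\big]+\Lambda^{-2}\pa_Z\Phi_h\big[\pa_m\pa_n\bar Z\big],
\end{align*}
with all derivatives of $\Phi_h$ evaluated at $(\bar Z,\Lambda\theta)$. By \eqref{Zbar} and \eqref{Phih}, the last three terms are $O(h^5)$. By the same estimates and the convexity of $K$, replacing $\bar Z$ by $Z$ in the first term also costs $O(h^5)$. Thus
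\[
\pa_m\pa_nV_q=H\,\pa_m\theta\,\pa_n\theta+O(h^5).
\]
Since $\pa_t\theta=-c$, $\nabla\theta=\xi$ and $(DV_q)_{ij}=\sum_k\pa_j\pa_k(V_q)_{ik}$, we obtain \eqref{leading}.
\end{proof}

\section{Estimate on the new Reynolds error}\label{sec:error}

\begin{pp}\label{prop:R}
The Reynolds error of $W_{q+1}=W_q+V_q$ satisfies
\begin{equation}\label{newR}
R_{q+1}=R_q-\Gamma_q(R_q)\Pi_q+O(h_q^5).
\end{equation}
\end{pp}

\begin{proof}
By \eqref{defR},
\[
R_{q+1}-R_q=\bP\big(\pa_{tt}V_q-S(F+DV_q)+S(F)\big).
\]
The matrices $F+DV_q$ and $F+(H\xi)\otimes\xi$ are $O(1)$, and $S$ is Lipschitz on bounded sets. So \eqref{leading}, followed by \eqref{identity} at the point $(ha,F,\Lambda\theta)$, gives
\[
\pa_{tt}V_q-S(F+DV_q)+S(F)=c^2H-S\big(F+(H\xi)\otimes\xi\big)+S(F)+O(h^5)=h^2a^2\Pi_q+O(h^5).
\]
Apply $\bP$, which at most doubles the supremum norm. It annihilates $\chi(t)^2$, and it fixes $\Gamma_q(R_q)$ because $R_q$ has zero spatial mean. By \eqref{asquare}, $\bP(h^2a^2)=-\Gamma_q(R_q)$, and \eqref{newR} follows.
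\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:ind}}
Take $V_q$ from \eqref{defV}, and write $h=h_q\leqslant h^*$. Proposition \ref{prop:V} gives \eqref{increment}. Let $C=C(\lambda,\mu)\geqslant2$ dominate the constants in \eqref{increment}, as well as the constant with which the coordinates $\Gamma_j$ of the remainder in \eqref{newR} are $O(h^5)$. Since $\frac{64}3>21$ and $\frac{128}{27}<5$, we can choose $h^*$ so small that
\begin{gather*}
Ch\leqslant h^{1/2}-h^{2/3}=\varepsilon_{q+1}-\varepsilon_q,\qquad
h^{-16}+Ch^{-21}\leqslant h^{-64/3}=h_{q+1}^{-16},\\
Ch^5\leqslant\tfrac13h^{128/27}=\tfrac13h_{q+3}^2.
\end{gather*}
The first two inequalities and Proposition \ref{prop:V} give \eqref{indW} for $q+1$.

For \eqref{indR} we use \eqref{newR} and the third inequality. If $i=0$ or $i=1$, then $q+1+i\not\equiv q\pmod 3$, and
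\[
\|\Gamma_{q+1+i}(R_{q+1})\|_0\leqslant\Big(1-\frac{i+1}3\Big)h_{q+1+i}^2+\frac13h_{q+3}^2\leqslant\Big(1-\frac i3\Big)h_{q+1+i}^2.
\]
If $i=2$, then $\Gamma_{q+3}=\Gamma_q$ is the coordinate just removed, so $\|\Gamma_{q+3}(R_{q+1})\|_0\leqslant\frac13h_{q+3}^2$. \qed

\subsection{Proof of Theorem \ref{thm2}}
We may assume $\varepsilon\leqslant\kappa/4$. Start from the potential $W_0$ of Section \ref{sec:start}, with $h_0$ small, and apply Proposition \ref{prop:ind} repeatedly. For each fixed $\sigma>0$ we have $\sum_{q\geqslant0}h_q^\sigma\leqslant2h_0^\sigma$ as soon as $h_0^{\sigma/3}\leqslant\frac12$. By \eqref{increment} and \eqref{interp}, for small $h_0$,
\[
\sum_{q\geqslant0}\|V_q\|_{2+\alpha}\lesssim\sum_{q\geqslant0}h_q^{1-22\alpha}\leqslant2h_0^{1-22\alpha}.
\]
Hence $W_q$ converges in $C^{2,\alpha}$ to a limit $W$. Put $v=\Div W$. Then $v$ vanishes for $|t|\geqslant\varepsilon$, and $\|v\|_{1+\alpha}\leqslant\varepsilon$ if $h_0$ is small enough.

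By \eqref{indR}, $R_q\to0$ uniformly. Since $\Div W_q\to v$ in $C^1$, we may pass to the limit in \eqref{approx}, and $v$ solves \eqref{divform} in distributions. By \eqref{start} and \eqref{increment},
\[
|v(0,0)|\geqslant h_0^4-\sum_{q\geqslant0}\|V_q\|_1\geqslant h_0^4-2Ch_0^{23}>0
\]
for small $h_0$. This proves the theorem for $d=2$.

For $d=3$, let $\tilde v(t,x_1,x_2,x_3)=(v(t,x_1,x_2),0)$. The three-dimensional stress is
\[
S(\nabla\tilde v)=\begin{pmatrix}S(\nabla v)&0\\0&\lambda\Div v-|\nabla v|^2\end{pmatrix}.
\]
Its last entry does not depend on $x_3$, so $\Div S(\nabla\tilde v)=(\Div S(\nabla v),0)=\pa_{tt}\tilde v$. The other properties are inherited from $v$. \qed

\subsection{Proof of Theorem \ref{thm1}}
Any $C^1$ distributional solution $u$ of \eqref{divform} on $\R\times\T^d$ restricts to a weak solution on $[0,T]$, with data $(u,\pa_tu)|_{t=0}$. Indeed, test \eqref{divform} with $\eta(t,x)\zeta(nt)$, where $\zeta$ is smooth, equal to $0$ on $(-\infty,\frac12]$ and equal to $1$ on $[1,\infty)$, and let $n\to\infty$. The continuity of $\pa_tu$ and the identity $\int(\nabla u)^\top:\nabla\eta\rd x=\int\Div u\Div\eta\rd x$ give \eqref{weak}.

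Let $v$ be given by Theorem \ref{thm2} with $\delta=\min\{\varepsilon/2,T/4\}$ in place of $\varepsilon$, and set
\[
v^s(t,x)=v(t-s,x),\qquad2\delta<s<3\delta.
\]
Each $v^s$ solves \eqref{divform}, and its temporal support is a nonempty compact subset of $(\delta,T)$. The smallest point of this support determines $s$. So the $v^s$ are pairwise distinct weak solutions on $[0,T]$ with zero initial data.

The temporal supports of $v$ and $v^s$ are disjoint, so $v+v^s$ also solves \eqref{divform}. These are pairwise distinct weak solutions with the common nonzero data $(v,\pa_tv)|_{t=0}$. All solutions in both families have $C^{1,\alpha}$ norm at most $2\delta\leqslant\varepsilon$. \qed

\appendix
\section{H\"older spaces and mollification}\label{app}

Write $z=(t,x)$ and let $\gamma$ be a multi-index in these variables. For an integer $N\geqslant0$ and $0<\alpha<1$, set
\[
\|f\|_N=\sum_{|\gamma|\leqslant N}\sup_z|\pa^\gamma f(z)|,\qquad
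\|f\|_{N+\alpha}=\|f\|_N+\sum_{|\gamma|=N}\sup_{z\neq z'}\frac{|\pa^\gamma f(z)-\pa^\gamma f(z')|}{|z-z'|^\alpha}.
\]
Applying $|g(z)-g(z')|\leqslant\min\{2\|g\|_0,\|g\|_1|z-z'|\}$ to the second derivatives of $f$ gives
\begin{equation}\label{interp}
\|f\|_{2+\alpha}\lesssim\|f\|_2^{1-\alpha}\|f\|_3^\alpha.
\end{equation}

Fix a smooth function $\varphi\geqslant0$ of integral one, supported in the unit ball of $\R\times\R^2$. The mollification of $f$ at scale $\ell$ is $f*\varphi_\ell$, where $\varphi_\ell(z)=\ell^{-3}\varphi(z/\ell)$. It satisfies
\begin{equation}\label{moll}
\|f*\varphi_\ell-f\|_0\leqslant\ell\|f\|_1,\qquad
\|\pa^\gamma(f*\varphi_\ell)\|_0\lesssim\ell^{1-|\gamma|}\|f\|_1\quad\text{for }1\leqslant|\gamma|\leqslant3.
\end{equation}
The first bound follows from the mean value inequality. For the second, put one derivative on $f$ and the others on $\varphi_\ell$.

\begin{thebibliography}{99}

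\bibitem{CVY24} R. M. Chen, A. F. Vasseur and C. Yu, \emph{Non-uniqueness for continuous solutions to 1D hyperbolic systems}, arXiv:2407.02927.

\bibitem{Chr86} D. Christodoulou, \emph{Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. 39 (1986), 267--282.

\bibitem{CDS12} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012, 83--116.

\bibitem{DS09} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DS13} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013), 377--407.

\bibitem{Ise17} P. Isett, \emph{H\"older Continuous Euler Flows in Three Dimensions with Compact Support in Time}, Ann. of Math. Stud. 196, Princeton University Press, 2017.

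\bibitem{Ise18} P. Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math. 188 (2018), 871--963.

\bibitem{IV15} P. Isett and V. Vicol, \emph{H\"older continuous solutions of active scalar equations}, Ann. PDE 1 (2015); arXiv:1405.7656.

\bibitem{Kla86} S. Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{Kui55} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. 17 (1955), 545--556, 683--689.

\bibitem{LP17} M. Lewicka and M. R. Pakzad, \emph{Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE 10 (2017), 695--727.

\bibitem{LX} T. Luo and Z. Xin, \emph{H\"older continuous solutions to the three-dimensional Prandtl system}, arXiv preprint, 2018.

\bibitem{MQa} S. Mao and P. Qu, \emph{Non-uniqueness for the nonlinear dynamical Lam\'e system}, arXiv:2502.07385.

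\bibitem{MQb} S. Mao and P. Qu, \emph{The null condition in elastodynamics leads to non-uniqueness}, arXiv:2502.07521.

\bibitem{Nas54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{QZ26} P. Qu and M. Zhang, \emph{Sharp non-uniqueness of weak solutions to the semilinear wave equation}, arXiv:2609.15442.

\bibitem{Sid96} T. C. Sideris, \emph{The null condition and global existence of nonlinear elastic waves}, Invent. Math. 123 (1996), 323--342.

\end{thebibliography}

\end{document}
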